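# Lehmer's problem in higher dimension and the Hermite constant of a number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Lehmer conjecture of Amoroso and David is known only up to a power of a logarithm. We prove the conjectured inequality, in every dimension and without a logarithm, with an explicit constant that depends on the field of definition through one invariant: the greatest density of a sublattice of its ideal lattices. This invariant is bounded in families of fields of unbounded degree, and in these families the conjecture follows. No hypothesis is made on the Galois group.

## 1. Introduction

We regard $\mathbb G_m^n=(\overline{\mathbb Q}^\times)^n$ as an open subset of $\mathbb P^n$. The absolute logarithmic Weil height of $(1:\alpha_1:\dots:\alpha_n)$ is written $h(\boldsymbol\alpha)$. For a finite family $B$ of nonzero algebraic numbers, $h(B)$ is the height of the projective point it defines.

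Subvarieties are closed and reduced, and may be reducible. Their *components* are the $\overline{\mathbb Q}$-irreducible ones, and degrees are taken in $\mathbb P^n$. We write $[l]$ for the $l$-th power map. A *torsion coset* is a translate of a subtorus by a torsion point. For a number field $K$ we put $\operatorname{rd}(K)=|\operatorname{disc}K|^{1/[K:\mathbb Q]}$.

The obstruction index $\omega_{\mathbb Q}(\boldsymbol\alpha)$ is the least degree of a nonzero rational polynomial vanishing at $\boldsymbol\alpha$. Amoroso and David [AD1] extended Lehmer's problem [Le] as follows.

**Conjecture 1.** *There is $c(n)>0$ such that $h(\boldsymbol\alpha)\ge c(n)/\omega_{\mathbb Q}(\boldsymbol\alpha)$ whenever the coordinates of $\boldsymbol\alpha\in\mathbb G_m^n$ are multiplicatively independent.*

They also carried Dobrowolski's theorem [Do] over to this setting [AD1, AD2].

**Theorem 1** (Amoroso–David). *Let $X\subset\mathbb G_m^n$ be defined by rational polynomials of degree at most $\omega$. If $\boldsymbol\alpha\in X$ lies on no torsion coset contained in $X$, then*
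$$h(\boldsymbol\alpha)\ge \frac{c'(n)}{\omega}(\log 3\omega)^{-\kappa(n)},$$
*where $c'(n)>0$ and $\kappa(n)$ depend only on $n$.*

For curves in $\mathbb G_m^2$, Pontreau [Po] lowered the exponent from $143$ to $13$ and made the constant explicit. Amoroso and Viada [AV] later obtained explicit bounds with an exponent polynomial in $n$. Our concern is whether the logarithm can be removed. We show that it can unless the field of definition contains dense lattices.

Let $K$ have degree $D$. An *ideal lattice* of $K$ is a pair $(\mathfrak a,t)$. Here $\mathfrak a$ is a nonzero fractional ideal, and $t=(t_\sigma)$ is a family of positive numbers indexed by the embeddings $\sigma:K\to\mathbb C$, with $t_{\bar\sigma}=t_\sigma$. Its Euclidean norm and its degree are given by
$$\|x\|^2=\frac1D\sum_\sigma\frac{|\sigma x|^2}{t_\sigma^2},\qquad 
\deg(\mathfrak a,t)=\frac1D\log\frac{\prod_\sigma t_\sigma}{N\mathfrak a}.$$
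In degree $0$, every nonzero $x\in\mathfrak a$ has $\|x\|\ge1$. We define the *Hermite constant of $K$* by
$$\gamma(K)=\sup_\Lambda\ \operatorname{vol}(\Lambda)^{-2/\operatorname{rk}\Lambda}.$$
The supremum is over the nonzero subgroups $\Lambda$ of ideal lattices of degree $0$, and $\operatorname{vol}(\Lambda)$ is the covolume of $\Lambda$ in its real span. Clearly $\gamma(K)\ge 1$.

Our main result is the following.

**Theorem 2.** *Let $X\subset\mathbb G_m^n$ be defined by rational polynomials of degree at most $\omega$. If $\boldsymbol\alpha\in X(K)$ lies on no torsion coset contained in $X$, then*
$$h(\boldsymbol\alpha)\ \ge\ \frac{(20\,\gamma(K))^{-4n^2}}{\omega}.$$
*In particular, Conjecture 1 holds uniformly in every family of number fields on which $\gamma$ is bounded.*

The invariant can be estimated through discriminants. We prove in §4 that, for any subfield $K_0\subset K$ and any $\mathbb Q$-basis $B$ of $K_0$,
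$$\frac{[K_0:\mathbb Q]}{\operatorname{rd}(K_0)}\ \le\ \gamma(K)\ \le\ \frac{[K:\mathbb Q]}{\operatorname{rd}(K_0)}\,e^{2h(B)}.\tag{1}$$
Thus $\gamma$ is bounded on the fields $K_0=\mathbb Q(\theta)$ for which the Mahler measure $M(\theta)$ and the ratio $[K_0:\mathbb Q]/\operatorname{rd}(K_0)$ are bounded. It is also bounded on all their extensions of bounded degree.

As with Theorem 1, there is an inequality for products of heights.

**Corollary 1.1.** *If $\alpha_1,\dots,\alpha_n\in K^\times$ are multiplicatively independent and $D=[K:\mathbb Q]$, then*
$$\big(h(\alpha_1)\cdots h(\alpha_n)\big)^{1/n}\ \ge\ \frac{(20\,\gamma(K))^{-4n^2}}{n^2D^{1/n}}.$$

The order $D^{-1/n}$ is attained with $\gamma(K)$ bounded (§4). For $n=2$, the corollary gives a height gap in the families just described: the height of a number multiplicatively independent of $\theta$ is bounded below independently of the degree.

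When the conjugates of $\boldsymbol\alpha$ are in general position, only the discriminant matters.

**Corollary 1.2.** *Let $\boldsymbol\alpha\in\mathbb G_m^n$ have multiplicatively independent coordinates, and let $K=\mathbb Q(\boldsymbol\alpha)$ have degree $D$. If the monomials in $\boldsymbol\alpha$ of degree less than $s$ span $K$ over $\mathbb Q$, then*
$$h(\boldsymbol\alpha)\ \ge\ \frac1s\Big(150\max\Big\{1,\frac{D}{\operatorname{rd}(K)}\Big\}\Big)^{-4n^2}.$$

The closest earlier results are in dimension one. Mahler's inequality [Mah] settles Lehmer's problem for sufficiently large discriminant. Matveev [Mat] showed that a large discriminant reduces the quantity inside Dobrowolski's logarithm. For $n=1$, his dependence on the discriminant is better than ours.

Height gaps of the kind predicted by Rémond [Re] are known in certain radical towers [Am, CDPT]. At the opposite extreme from our fields, Jha and Thangadurai [JT] deduce from a theorem of OpenAI a height gap in each algebraic extension of bounded root discriminant.

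We do not prove Conjecture 1 in general, even for $n=1$. By (1) one always has $\gamma(K)\le D$, and this order of magnitude is reached in unramified towers. Theorem 2 improves on Theorem 1 only when $\gamma(K)$ is smaller than a suitable power of $\log\omega$.

## 2. Outline of the proof

The usual proof constructs a polynomial vanishing at $\boldsymbol\alpha$ to high order and extrapolates to $\boldsymbol\alpha^p$ for many primes $p$. We use a single prime, no multiplicities and no descent. Instead of following one polynomial, we count all of them.

Let $p$ be large in terms of $\gamma(K)$. In §3.3 we compare two estimates for the volume of a lattice. The comparison shows that, for monomials of small height, passing from $\boldsymbol\alpha$ to the pair $(\boldsymbol\alpha,\boldsymbol\alpha^p)$ multiplies the dimension of their span by at most $4/3$. This is a variant of the determinant argument of Cantor and Straus [CS], with $\gamma(K)$ in place of the trivial lower bound for the discriminant.

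Suppose now that $h(\boldsymbol\alpha)$ is very small. In §5.1 we find a variety $V$ through $\boldsymbol\alpha$ that satisfies the same rational equations as $\boldsymbol\alpha$ over a long range of degrees. Let $H$ be its stabilizer and put $W=H\cdot[p]V$. The volume comparison says that the Hilbert function of $V\cup W$ is at most $4/3$ times that of $V$.

On the other hand, $W$ is distinct from $V$ and its degree is at least that of $V$ (§3.1). Hence the Hilbert function nearly doubles (§3.2), which is a contradiction. The use of the bounds of Chardin and Chardin–Philippon in this subject is taken from Amoroso and Viada [AV].

One usually discards up to a multiple of $\log\deg V$ exceptional primes, which would bring the logarithm back. Multiplying $[p]V$ by $H$ avoids this. The only primes left to discard are those with $\mu_p\subset K$, and $\gamma(K)$ controls them.

## 3. Preliminary results

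Let $H$ be an algebraic subgroup of $\mathbb G_m^n$. It is defined over $\mathbb Q$, as is every algebraic subgroup of a split torus. Let $H^\perp\subset\mathbb Z^n$ be the group of characters trivial on $H$. A polynomial is *$H$-homogeneous* if its exponents lie in one coset of $H^\perp$. By independence of characters, the ideal of an $H$-stable variety contains the $H$-homogeneous parts of each of its elements.

We call $V$ *$H$-transitive* if it is defined over $\mathbb Q$ and stable under $H$, and if Galois conjugations and translations by $H$ together permute its components transitively. Two distinct $H$-transitive varieties have no component in common.

### 3.1. Exceptional primes

**Lemma 3.1.** *Put $\gamma=\gamma(K)$. There is a prime $p$ with $\mu_p\not\subset K$ and*
$$(2e^2\gamma)^2<p\le 12000\,\gamma^4.$$

*Proof.* Put $x=(2e^2\gamma)^2>218$ and $y=12000\gamma^4$. Suppose that $K$ contains $\mu_p$ for every prime $p$ in $(x,y]$, and let $K_0$ be the field generated by these groups. Its degree is $\prod(p-1)$ and its root discriminant is $\prod p^{1-1/(p-1)}$. The left inequality in (1) gives
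$$\log\gamma\ \ge\sum_{x<p\le y}\frac{\log p-1}{p-1}\ \ge\ \frac45\sum_{x<p\le y}\frac{\log p}{p}\ \ge\ \frac45\Big(\log\frac yx-4\Big).$$
The last step uses Mertens's estimate $\big|\sum_{p\le z}(\log p)/p-\log z\big|\le2$. Since $12000>4e^8$, the right side exceeds $\frac85\log\gamma$. This is impossible, because $\gamma\ge1$. ∎

**Lemma 3.2.** *Let $V$ have stabilizer $H$ and be $H$-transitive. Let $U$ be a component of $V$ that is not a torsion coset. Suppose that $U$ contains a point whose image in $\mathbb G_m^n/H$ is $K$-rational. Let $p$ be a prime with $\mu_p\not\subset K$, and put $W=H\cdot[p]V$. Then $W$ is $H$-transitive of the same dimension as $V$, and*
$$W\ne V,\qquad \deg W\ge\deg V.$$

*Proof.* Put $d=\dim V$ and $k=\dim H$. Let $\pi$ be the projection onto the split torus $T=\mathbb G_m^n/H$. The variety $V'=\pi(V)$ has dimension $d-k$ and trivial stabilizer, and its components are the conjugates of $U'=\pi(U)$. Since $W=\pi^{-1}([p]V')$, the variety $W$ is $H$-transitive of dimension $d$.

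Put $\tilde H=[p]^{-1}H$. Then $\tilde H/H=T[p]$ has order $p^{n-k}$, and $[p]^{-1}W=\tilde H\cdot V$. Let
$$f=\#\{\zeta\in T[p]:\ \zeta U'\subset V'\}.$$
By transitivity, each component of $\tilde H\cdot V$ lies in exactly $f$ of the translates $\zeta V$, where $\zeta\in\tilde H/H$. Moreover $\deg[p]^{-1}W=p^{n-d}\deg W$. Therefore
$$\deg W=\frac{p^{d-k}}{f}\deg V.\tag{2}$$

We now bound $f$. The stabilizer of $U'$ in $T$ is defined over $\mathbb Q$. It therefore stabilizes every conjugate of $U'$, and so is trivial.

Let $\Gamma$ be the group of $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ such that $\sigma U'=\zeta_\sigma U'$ for some $\zeta_\sigma\in T[p]$. Let $\Gamma_0$ be the subgroup on which $\zeta_\sigma=1$. Then $f=[\Gamma:\Gamma_0]$.

If $\sigma\in\Gamma$ fixes $\mu_p$, then $\sigma^jU'=\zeta_\sigma^jU'$ for all $j$, so $\langle\zeta_\sigma\rangle U'\subset V'$. Taking conjugates shows that $\langle\zeta_\sigma\rangle$ stabilizes $V'$, whence $\zeta_\sigma=1$. Thus $\Gamma_0$ contains the kernel of the cyclotomic character $\Gamma\to\mathbb F_p^\times$. It follows that $\Gamma_0$ is normal in $\Gamma$ and that $f\le p-1$.

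If $d>k$, formula (2) gives $\deg W>\deg V$, and both assertions follow.

If $d=k$, then $U'$ is a point $\alpha'\in T(K)$. Because $\Gamma_0$ is normal in $\Gamma$, the point $\sigma\alpha'=\zeta_\sigma\alpha'$ is defined over $\mathbb Q(\alpha')\subset K$ for every $\sigma\in\Gamma$. As $\mu_p\not\subset K$, every $\zeta_\sigma$ is trivial. Hence $f=1$ and $\deg W=\deg V$.

Finally, $W=V$ would make $\alpha'^p$ a conjugate of $\alpha'$. Then $\alpha'$ would be a torsion point and $U$ a torsion coset, contrary to hypothesis. ∎

### 3.2. Hilbert functions

Let $V$ be defined over $\mathbb Q$. We write $I(V)_L$ for the space of rational polynomials of degree at most $L$ that vanish on $V$, and $X_L(V)$ for their common zero set in $\mathbb G_m^n$. We put
$$\mathcal H(V;L)=\dim_{\mathbb Q}\ \mathbb Q[\mathbf x]_{\le L}/I(V)_L.$$
We say that $V$ is *isolated in degree $\delta$* if each of its components is a component of $X_\delta(V)$. This property persists when $\delta$ increases.

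Suppose that $V$ is equidimensional of dimension $d$. Chardin [Ch] proved that
$$\mathcal H(V;L)\le\binom{L+d}{d}\deg V.\tag{3}$$
Suppose also that $V$ is isolated in degree $\delta$. Chardin and Philippon [CP, Corollaire 3] proved that, for integers $L>m\ge(n-d)(\delta-1)$,
$$\mathcal H(V;L)\ge\binom{L-m+d}{d}\deg V.\tag{4}$$

**Lemma 3.3.** *Let $V$ be $H$-transitive and isolated in degree $\delta$. Then $W=H\cdot[p]V$ is isolated in degree $p^{n-1}\delta$.*

*Proof.* Let $U$ be a component of $V$, and let $Y$ be an irreducible variety strictly containing $[p]U$. By transitivity, it suffices to find an element of $I(W)_{p^{n-1}\delta}$ that does not vanish on $Y$.

Choose a component $Y_1$ of $[p]^{-1}Y$ containing $U$. Since $[p]$ is finite and étale, $\dim Y_1=\dim Y>\dim U$. Hence some $H$-homogeneous $G\in I(V)_\delta$ does not vanish on $Y_1$. Dividing $G$ by one of its monomials $\mathbf x^{\mathbf b}$ gives an $H$-invariant Laurent polynomial $g$.

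Put $\tilde H=[p]^{-1}H$, and consider the functions $g(\zeta\mathbf x)$ for $\zeta\in\tilde H/H$. Let $j$ be the number of them that are not identically zero on $Y_1$, so that $1\le j\le p^n$. Let $E$ be the $j$-th elementary symmetric function of the whole family.

On $Y_1$, the function $E$ is the product of those $j$ nonzero functions, and $g$ is one of the factors. Thus $E$ vanishes on $U$ but not on $Y_1$. It has rational coefficients and is $\tilde H$-invariant, so it vanishes on $\tilde H\cdot V=[p]^{-1}W$.

Since $\ker[p]\subset\tilde H$, all exponents of $E$ are divisible by $p$. Also $\mathbf x^{j\mathbf b}E$ is a polynomial of degree at most $p^n\delta$. It therefore equals a monomial times $G'(\mathbf x^p)$, where $G'$ is a rational polynomial of degree at most $p^{n-1}\delta$. This $G'$ vanishes on $W$ and not on $Y$. ∎

**Lemma 3.4.** *Let $V\ne W$ be $H$-transitive of dimension $d$, both isolated in degree $\delta$. For $L>m=(n+1)\delta$,*
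$$\mathcal H(V\cup W;L)\ge\binom{L-m+d}{d}(\deg V+\deg W).$$

*Proof.* If $I(V)_\delta=I(W)_\delta$, then $V\cup W$ is isolated in degree $\delta$, and (4) applies to it.

Otherwise, exchanging $V$ and $W$ if necessary, choose an $H$-homogeneous $G\in I(V)_\delta$ that does not vanish on $W$. By transitivity it vanishes on no component of $W$. Multiplication by $G$ therefore embeds $\mathbb Q[\mathbf x]_{\le L-\delta}/I(W)_{L-\delta}$ into $I(V)_L/I(V\cup W)_L$. Hence
$$\mathcal H(V\cup W;L)\ge\mathcal H(V;L)+\mathcal H(W;L-\delta).$$
Now apply (4) to each term. ∎

### 3.3. Extrapolation

Rescaling $t$ in the definition of $\gamma=\gamma(K)$ shows that a subgroup $\Lambda$ of any ideal lattice $(\mathfrak a,t)$ satisfies
$$\operatorname{vol}(\Lambda)\ge\big(\gamma^{1/2}e^{\deg(\mathfrak a,t)}\big)^{-\operatorname{rk}\Lambda}.\tag{5}$$
The zero subgroup is given volume $1$.

**Proposition 3.5.** *Let $B=(u_i)$ be a finite nonempty family in $K^\times$. Let $p\ge(2e^2\gamma)^2$ be a prime with $p\,h(B)\le1$. Let $r$ be the dimension of the $\mathbb Q$-span of the $u_i$ in $K$, and $r'$ that of the $\mathbb Q$-span of the pairs $(u_i,u_i^p)$ in $K^2$. Then $r'\le\frac43r$.*

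*Proof.* Put $\mathfrak a=\sum_iu_i\mathcal O_K$ and $t_\sigma=\max_i|\sigma u_i|$. The ideal lattices $(\mathfrak a,t)$ and $(\mathfrak a^p,t^p)$ have degrees $h(B)$ and $p\,h(B)$, both at most $1$.

In their orthogonal sum, let $\Lambda$ be the group generated by the pairs $(u_i,u_i^p)$. These generators have norm at most $\sqrt2$. Hadamard's inequality, applied to $r'$ independent generators, gives
$$\operatorname{vol}(\Lambda)\le2^{r'/2}.$$

Let $\Lambda_1$ and $\Lambda_2$ be the image and the kernel of the first projection on $\Lambda$. Their ranks are $r$ and $r'-r$. The induced bijection $\Lambda/\Lambda_2\to\Lambda_1$ does not increase norms, where the source carries the quotient norm. Thus
$$\operatorname{vol}(\Lambda)\ge\operatorname{vol}(\Lambda_1)\operatorname{vol}(\Lambda_2).$$

For integers $c_i$, the multinomial formula and Fermat's little theorem give
$$\sum_ic_iu_i^p\equiv\Big(\sum_ic_iu_i\Big)^p\pmod{p\,\mathfrak a^p}.$$
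Hence $p^{-1}\Lambda_2\subset\mathfrak a^p$. Applying (5) to $\Lambda_1$ and to $p^{-1}\Lambda_2$, we obtain
$$p^{r'-r}\le(2e^2\gamma)^{r'/2}\le p^{r'/4}.$$
So $r'-r\le r'/4$, as required. ∎

## 4. Explicit bounds for the Hermite constant

This section does not depend on §3.

**Proposition 4.1.** *The inequalities (1) hold.*

The proof uses the densest sublattice of Stuhler–Grayson reduction theory [Gr], together with the determinant argument behind Silverman's discriminant inequality [Si].

*Proof.* Put $D=[K:\mathbb Q]$ and $D_0=[K_0:\mathbb Q]$. The subgroup $\mathcal O_{K_0}$ of $(\mathcal O_K,1)$ has volume $(\operatorname{rd}(K_0)/D_0)^{D_0/2}$. This gives the left inequality.

For the right inequality, fix an ideal lattice $(\mathfrak a,t)$ of degree $0$. Choose a nonzero subgroup $\Lambda$ minimizing $\mu=\operatorname{vol}(\Lambda)^{1/\operatorname{rk}\Lambda}$. The minimum exists because only finitely many subgroups have volume below a given bound. By minimality, every torsion-free quotient of $\Lambda$ of rank $j$ has volume at most $\mu^j$.

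*Passing to a module.* Write $B=(b_1,\dots,b_{D_0})$, and put
$$\mathfrak a'=\sum_ib_i\mathfrak a,\qquad t'_\sigma=t_\sigma\max_i|\sigma b_i|.$$
Then $(\mathfrak a',t')$ has degree $h(B)$. Multiplication by $b_i$ maps $(\mathfrak a,t)$ into it without increasing norms.

Let $M_i=b_1\Lambda+\dots+b_i\Lambda$. We claim that $\operatorname{vol}(M_i)\le\mu^{\operatorname{rk}M_i}$. The subgroup $M_i\cap\mathbb QM_{i-1}$ contains $M_{i-1}$ with finite index, so its volume is at most that of $M_{i-1}$. The quotient of $M_i$ by this subgroup is the bijective image of a torsion-free quotient of $\Lambda$, under a map that does not increase norms. The claim follows by induction.

Now $M=\mathfrak a'\cap K_0\Lambda$ is an $\mathcal O_{K_0}$-module containing $M_{D_0}$ with finite index. If $q$ is its rank over $\mathcal O_{K_0}$, then
$$\operatorname{vol}(M)\le\mu^{qD_0}.\tag{6}$$

*The volume of a module.* Write $M=\mathfrak c_1x_1\oplus\dots\oplus\mathfrak c_qx_q$ with fractional ideals $\mathfrak c_i$ of $K_0$, and put $\mathfrak c=\prod\mathfrak c_i$. For $\tau:K_0\to\mathbb C$, let $G_\tau$ be the determinant of the matrix with entries $\sum_{\sigma|\tau}\sigma x_i\,\overline{\sigma x_j}/t_\sigma'^2$. Then
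$$\operatorname{vol}(M)^2=\Big(\frac{\operatorname{rd}(K_0)}{D}\Big)^{qD_0}(N\mathfrak c)^2\prod_\tau G_\tau.\tag{7}$$

Let $F$ be the normal closure of $K/K_0$. Choose $K_0$-embeddings $\rho_1,\dots,\rho_q$ of $K$ into $F$ such that $\xi=\det(\rho_lx_i)\ne0$. Since $\xi\mathfrak c\subset\prod_l\rho_l(\mathfrak a')\mathcal O_F$,
$$|N_{F/\mathbb Q}\,\xi|\,(N\mathfrak c)^{[F:K_0]}\ge(N\mathfrak a')^{q[F:K]}.$$
For each $\iota:F\to\mathbb C$ extending $\tau$, the Cauchy–Binet formula gives $G_\tau\ge|\iota\xi|^2/\prod_lt_{\iota\rho_l}'^2$. Multiplying over all $\iota$ and taking the $[F:K_0]$-th root, we find
$$(N\mathfrak c)^2\prod_\tau G_\tau\ \ge\ \Big(\frac{N\mathfrak a'}{\prod_\sigma t'_\sigma}\Big)^{2qD_0/D}=e^{-2qD_0h(B)}.$$
With (6) and (7), this gives $\mu^{-2}\le De^{2h(B)}/\operatorname{rd}(K_0)$. ∎

**Examples.**

(a) If $\theta\in K^\times$, the power basis of $\mathbb Q(\theta)$ gives
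$$\gamma(K)\le \frac{[K:\mathbb Q]\,M(\theta)^2}{\operatorname{rd}(\mathbb Q(\theta))}.$$

(b) Let $a_1,\dots,a_n$ be distinct primes, let $l_i$ be a power of $a_i$, and put $\alpha_i=a_i^{1/l_i}$. The polynomial $x^{l_i}-a_i$ is Eisenstein at the only prime dividing its discriminant. So $K=\mathbb Q(\boldsymbol\alpha)$ has degree $D=\prod l_i$ and root discriminant $D\prod a_i^{1-1/l_i}$. The monomial basis gives $\gamma(K)\le a_1\cdots a_n$, while $\prod h(\alpha_i)=D^{-1}\prod\log a_i$. The dependence on $D$ in Corollary 1.1 is therefore optimal.

## 5. Proof of the main theorem

To obtain Corollary 1.1, we prove a version that allows roots of elements of $K$. Theorem 2 is the case $H_0=\{1\}$.

**Theorem 3.** *Let $X\subset\mathbb G_m^n$ be defined by rational polynomials of degree at most $\omega$, and be stable under a finite subgroup $H_0$. Suppose that $\boldsymbol\alpha\in X$ lies on no torsion coset contained in $X$, and that $\boldsymbol\alpha^{\mathbf b}\in K$ for all $\mathbf b\in H_0^\perp$. Then $\omega\,h(\boldsymbol\alpha)\ge(20\gamma(K))^{-4n^2}$.*

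### 5.1. Choice of parameters and auxiliary variety

Put $\gamma=\gamma(K)$, choose $p$ by Lemma 3.1, and set
$$R=4n(n+1)p^n\le(8p)^n\le(20\gamma)^{4n}.$$
Suppose that the theorem fails. Then
$$R^n\omega\,h(\boldsymbol\alpha)\le1.\tag{8}$$

Let $Z$ be the finite set of translates by $H_0$ of the conjugates of $\boldsymbol\alpha$. We have $Z\subset X$ and
$$X\supset X_\omega(Z)\supset X_{R\omega}(Z)\supset\dots\supset X_{R^n\omega}(Z)\supset Z.$$
The hypothesis on $\boldsymbol\alpha$ forces $X\ne\mathbb G_m^n$. The dimensions at $\boldsymbol\alpha$ of the $n+1$ varieties $X_{R^j\omega}(Z)$ thus lie between $0$ and $n-1$, so two consecutive ones are equal.

There are therefore an integer $\delta=R^j\omega$, with $0\le j\le n-1$, and a common component $U$ of $X_\delta(Z)$ and $X_{R\delta}(Z)$ that passes through $\boldsymbol\alpha$. As $U\subset X$, it is not a torsion coset.

Let $V$ be the union of the translates by $H_0$ of the conjugates of $U$. Then $Z\subset V\subset X_{R\delta}(Z)$, so
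$$I(V)_l=I(Z)_l\qquad\text{for all } l\le R\delta.\tag{9}$$
In particular, $V$ is isolated in degree $\delta$.

Let $H\supset H_0$ be the stabilizer of $V$. Then $V$ is $H$-transitive, and the image of $\boldsymbol\alpha$ in $\mathbb G_m^n/H$ is $K$-rational. We put
$$W=H\cdot[p]V,\qquad d=\dim V,\qquad m=(n+1)p^{n-1}\delta,\qquad L=4nm.$$
With these choices $pL=R\delta\le R^n\omega$.

### 5.2. Extrapolation

**Proposition 5.1.** *Under hypothesis (8), $\mathcal H(V\cup W;L)\le\frac43\mathcal H(V;L)$.*

*Proof.* Let $F$ be a rational $H$-homogeneous polynomial of degree at most $L$. If $F(\boldsymbol\alpha)=0$, then $F$ vanishes on $Z$, and by (9) on $V$. The same holds for $F(\mathbf x^p)$, which is $H$-homogeneous of degree at most $R\delta$. Therefore
$$F|_V=0\iff F(\boldsymbol\alpha)=0,\qquad F|_W=0\iff F(\boldsymbol\alpha^p)=0.\tag{10}$$

Partition the exponents $\mathbf b\in\mathbb N^n$ with $b_1+\dots+b_n\le L$ into classes $C$ modulo $H^\perp$. In each class choose an element $\mathbf b_C$, and consider the family
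$$B_C=(\boldsymbol\alpha^{\mathbf b-\mathbf b_C})_{\mathbf b\in C}.$$
It lies in $K^\times$, because $H^\perp\subset H_0^\perp$. Its height is at most $L\,h(\boldsymbol\alpha)$, so $p\,h(B_C)\le1$ by (8).

Let $r_C$ and $r'_C$ be the two dimensions attached to $B_C$ in Proposition 3.5. The ideals of $V$ and $V\cup W$ are spanned by their $H$-homogeneous elements. Hence (10) gives
$$\mathcal H(V;L)=\sum_Cr_C,\qquad\mathcal H(V\cup W;L)=\sum_Cr'_C.$$
Proposition 3.5 gives $r'_C\le\frac43r_C$ for every $C$, and the result follows by summation. ∎

### 5.3. Conclusion

By Lemma 3.2, $W$ is $H$-transitive of dimension $d$, it is distinct from $V$, and $\deg W\ge\deg V$. By Lemma 3.3, both varieties are isolated in degree $p^{n-1}\delta$. Lemma 3.4 and inequality (3) now give
$$\frac{\mathcal H(V\cup W;L)}{\mathcal H(V;L)}\ \ge\ 2\prod_{i=1}^d\Big(1-\frac m{L+i}\Big)\ \ge\ 2\Big(1-\frac{dm}{L}\Big)\ \ge\ \frac32.$$
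This contradicts Proposition 5.1 and proves Theorem 3.

For the last assertion of Theorem 2, take for $X$ a rational hypersurface of degree $\omega_{\mathbb Q}(\boldsymbol\alpha)$ through $\boldsymbol\alpha$. A point with multiplicatively independent coordinates lies on no proper torsion coset. ∎

## 6. Proof of the corollaries

*Proof of Corollary 1.1.* Put
$$h_i=h(\alpha_i)>0,\qquad\Omega=(Dh_1\cdots h_n)^{1/n},\qquad\delta_i=\lfloor\Omega/h_i\rfloor.$$
Since $\prod(\delta_i+1)>D$, some nonzero rational polynomial $F$, of degree at most $\delta_i$ in $x_i$, vanishes at $\boldsymbol\alpha$. After renumbering, the positive $\delta_i$ are $\delta_1,\dots,\delta_\nu$, where $1\le\nu\le n$.

Put $Q=\delta_1\cdots\delta_\nu$. For $i\le\nu$, put $k_i=Q/\delta_i$ and choose $\beta_i$ with $\beta_i^{k_i}=\alpha_i$. The point $\boldsymbol\beta\in\mathbb G_m^\nu$ has multiplicatively independent coordinates and lies on the hypersurface
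$$F(x_1^{k_1},\dots,x_\nu^{k_\nu})=0.$$
This equation has degree at most $\nu Q$ and is invariant under $H_0=\mu_{k_1}\times\dots\times\mu_{k_\nu}$. Moreover $\boldsymbol\beta^{\mathbf b}\in K$ for $\mathbf b\in H_0^\perp$. Theorem 3 gives
$$(20\gamma(K))^{-4n^2}\le\nu Q\,h(\boldsymbol\beta)\le\nu\sum_{i\le\nu}\delta_ih_i\le n^2\Omega,$$
which is the assertion. ∎

*Proof of Corollary 1.2.* We may assume $s\,h(\boldsymbol\alpha)\le1$. Among the monomials of degree less than $s$, choose a basis $B$ of $K$. Then $h(B)\le1$, and (1) gives $\gamma(K)\le e^2D/\operatorname{rd}(K)$.

The number $\alpha_1^s$ is a rational combination of monomials of lower degree, so $\omega_{\mathbb Q}(\boldsymbol\alpha)\le s$. Since $20e^2<150$, Theorem 2 gives the result. ∎
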